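\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title{\large\bf A one-barrier proof of the Zaremba--Hopf--Oleinik Lemma\\
for equations with composite drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small We give a short proof of A.I.~Nazarov's theorems on the normal derivative and on the
boundary gradient estimate for elliptic and parabolic equations with unbounded lower-order
coefficients. The solution is compared with an explicit barrier, and the Aleksandrov estimate is
applied near a single interior point. The comparison needs neither growth lemmas nor iterations.}

\section{Introduction}

A positive supersolution that vanishes at a boundary point grows at least linearly along the inward
normal. For the Laplacian this goes back to Zaremba \cite{Z}. For operators with bounded measurable
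coefficients it is due to Hopf \cite{Ho} and Oleinik \cite{O} in the elliptic case and to Nirenberg
\cite{Ni} in the parabolic case. The companion fact, that a subsolution grows at most linearly, is the
boundary gradient estimate. The history of the subject is told in the survey \cite{AN22}.\medskip

We deal with strong solutions of the equations
$${\cal L}u\equiv-a_{ij}(x)D_iD_ju+b_i(x)D_iu=f(x),\eqno({\bf NDE})$$
$${\cal M}u\equiv\partial_tu-a_{ij}(x;t)D_iD_ju+b_i(x;t)D_iu=f(x;t).\eqno({\bf NDP})$$
The coefficients are measurable, $a_{ij}=a_{ji}$, and throughout the paper
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad\xi\in\mathbb R^n,\qquad 0<\nu\le1.
\end{equation}

If the drift $\bb=(b_i)$ is bounded, both facts follow by comparison with a barrier. An unbounded
drift is small only in an integral sense, and the proofs in \cite{LU88}, \cite{S10}, \cite{N12} proceed
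instead by growth lemmas and iterations over shrinking domains. Nazarov
\cite[Theorems 2.3 and 3.3]{N12} treated in this way a composite drift $\bb^{(1)}+\bb^{(2)}$ in the
half-space $x_n>0$. Here $\bb^{(1)}$ lies in a critical Lebesgue or Morrey space, only its normal
component obeys a Dini condition, and $|\bb^{(2)}|\le\mathfrak B\,\omega(x_n)/x_n$ with a Dini modulus
$\omega$. He also showed that neither Dini condition can be dropped.\medskip

We prove both of his theorems in full by returning to the barrier method. In the elliptic case the
barrier is
\begin{equation}\label{W}
W^{\pm}(x)=\pm x_n+|x|^2\big(1+\sqrt{x_n}\,\big)-K\psi(x_n),\qquad
\psi''(s)=\frac{\omega(s^{1/4})}{s},
\end{equation}
and in the parabolic case $|x|^2$ is replaced by $|x|^2-t$. It works for three reasons.

First, at a maximum point $x$ of $u-W^\pm$ the Aleksandrov estimate in the ball of radius $x_n/2$
takes the place of the second derivative test. In this ball $\bb^{(2)}$ is bounded. Second, the
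tangential gradient of $W^\pm$ is $O(|x|)$, so the tangential drift only has to be small. Third, the
term $|x|^2\sqrt{x_n}$ overcomes any small drift where $x_n\le|x|^4$. Everywhere else
$\omega(|x|)\le\omega(x_n^{1/4})$, and $\omega(s^{1/4})$ is still a Dini modulus, so the
one-dimensional term $K\psi$ suffices.

Two interior results are quoted in each case. One is the Aleksandrov (Aleksandrov--Krylov) estimate.
The other is the Harnack inequality. As in \cite{N12}, it serves only for the last estimate of each
theorem, which is itself of Harnack type.\medskip

Section 2 contains the elliptic theorem and a comparison with earlier proofs. Section 3 contains the
parabolic theorem.\medskip

Our notation follows \cite{N12}. Points of $\mathbb R^n$, $n\ge2$, are written $x=(x',x_n)$, and points of
$\mathbb R^{n+1}$ are written $z=(x;t)$. We sum over repeated indices, and $f_+=\max\{f,0\}$. The open
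ball with center $x^0$ and radius $r$ is $B_r(x^0)$, and
$$\begin{array}{l}
{\cal B}_{r,h}(y')=\{x:\ |x'-y'|<r,\ 0<x_n<h\},\qquad{\cal B}_{r,h}={\cal B}_{r,h}(0);\\[2pt]
Q_r(x^0;t^0)=B_r(x^0)\times\,]t^0-r^2,t^0[;\\[2pt]
{\cal Q}_{r,h}(y';t^0)={\cal B}_{r,h}(y')\times\,]t^0-r^2,t^0[,\qquad{\cal Q}_{r,h}={\cal Q}_{r,h}(0;0).
\end{array}$$
The parabolic boundary of a cylinder $Q$ is $\partial'Q$. Solutions are continuous in the closure of
their domain, and differential inequalities hold almost everywhere.

The norm in $L_q(\Omega)$ is $\|\cdot\|_{q,\Omega}$. For a function of $(x;t)$ we let $\tn{f}_{q,\ell,Q}$
be the larger of the two iterated norms, $L_q$ in $x$ and $L_\ell$ in $t$, taken in either order. The
corresponding space is $\widehat L_{q,\ell}(Q)$.

The class ${\cal D}_1$ consists of continuous increasing functions $\omega:[0,1]\to\mathbb R_+$ with
$\omega(1)=1$ for which $\omega(\sigma)/\sigma$ is decreasing and summable. Such a function vanishes at
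zero and satisfies
\begin{equation}\label{om}
\omega(\sigma)\ge\sigma,\qquad\omega(\lambda\sigma)\le\lambda\,\omega(\sigma)\quad
(\lambda\ge1,\ \lambda\sigma\le1).
\end{equation}
We fix $\omega\in{\cal D}_1$ and put
$${\cal I}_\omega(s)=\int_0^s\frac{\omega(\sigma)}{\sigma}\,d\sigma,\qquad
\psi(s)=4\int_0^s{\cal I}_\omega(\sigma^{1/4})\,d\sigma.$$
Thus $\psi(0)=\psi'(0)=0$, and $\psi''$ is as in (\ref{W}).

\section{Elliptic case}

Solutions in this section satisfy $D(Du)\in L_{n,loc}$. The two quoted results are the estimate of
Aleksandrov \cite{Al} (see \cite[Theorem 9.1]{GT}) and the Harnack inequality of Safonov
\cite[Sec.~3]{S10}.\medskip

{\bf Proposition 2.1}. {\it Let $B=B_r(x^0)$ and $\|\bb\|_{n,B}\le1$. If $v\le0$ on $\partial B$, then}
$$v\le N_0(n,\nu)\,r\,\|({\cal L}v)_+\|_{n,B}\qquad\mbox{\it in}\ \ B.$$

{\bf Proposition 2.2}. {\it Let $\|\bb\|_{n,B_{2r}(x^0)}\le1$. If $u\ge0$ and ${\cal L}u=0$ in
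$B_{2r}(x^0)$, then $\sup_{B_r(x^0)}u\le N_1(n,\nu)\inf_{B_r(x^0)}u$.}\medskip

Our substitute for the second derivative test is a quantitative form of Bony's maximum principle
\cite{Bo}. The method of proof is well known, see e.g. \cite[Theorem 4.3]{N15}.\medskip

{\bf Lemma 2.3}. {\it There is $\delta=\delta(n,\nu)\in\,]0,1]$ with the following property. Let
$B=B_r(x^0)$ and $\|\bb\|_{n,B}\le\delta$. Suppose that $v\le v(x^0)$ and ${\cal L}v\le g-m/r$ in $B$,
where $m>0$ is a constant. Then $\|g\|_{n,B}>\delta m$.}\medskip

{\bf Proof}. Put $c=\nu/(2n+1)$ and
$$w=v-v(x^0)+cmr\eta,\qquad\eta=1-\frac{|x-x^0|^2}{r^2}.$$
Then $w\le0$ on $\partial B$. Since ${\cal L}\eta\le1/(cr^2)+2|\bb|/r$, we have
${\cal L}w\le|g|+2m|\bb|$. Proposition 2.1 gives
$$cmr=w(x^0)\le N_0r\,\big(\|g\|_{n,B}+2m\delta\big),$$
and we may take $\delta=\min\{1,c/(4N_0)\}$.\hfill$\square$\medskip

For a point $x$ with $x_n>0$ let $B^x=B_{x_n/2}(x)$. The barrier argument uses only the following
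information on the drift:
\begin{equation}\label{Wh}
\|\bb\|_{n,B^x}\le\theta(|x|),\qquad\|b_n\|_{n,B^x}\le\mathfrak B_2\,\omega(|x|)\qquad
\mbox{for}\ \ |x|\le\tfrac14,
\end{equation}
where $\theta$ is a nondecreasing function with $\theta(0+)=0$.\medskip

{\bf Lemma 2.4}. {\it Let (\ref{Wh}) hold. There are $K\ge1$ and $h\in\,]0,\frac1{128}]$, determined by
$n$, $\nu$, $\mathfrak B_2$, $\omega$ and $\theta$, such that $K\psi'(2h)\le\frac12$ and the following is
true. Let $W$ be either of the functions (\ref{W}), and let
$$\Pi=\overline{\cal B}_{1/4,\,2h},\qquad G=\{x:\ 0<x_n<h,\ |x|^2<2h\}.$$
If ${\cal L}u\le0$ in ${\cal B}_{1,1}$ and $u\le W$ on $\Pi\setminus G$, then $u\le W$ on $\Pi$.}\medskip

{\bf Proof}. We first estimate ${\cal L}W$ in $\Pi$ in terms of
$$\mu(x)=\frac{|x|^2}{\sqrt{x_n}}+K\omega(x_n^{1/4}).$$
Differentiating (\ref{W}), we find
\begin{gather}
-a_{ij}D_iD_jW=\frac{a_{nn}}{x_n}\Big(\frac{|x|^2}{4\sqrt{x_n}}+K\omega(x_n^{1/4})\Big)
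-\frac{2a_{in}x_i}{\sqrt{x_n}}-2(1+\sqrt{x_n}\,)\,a_{ii},\label{D2}\\
b_iD_iW=2(1+\sqrt{x_n}\,)\,b_ix_i+b_n\Big(\pm1+\frac{|x|^2}{2\sqrt{x_n}}-K\psi'(x_n)\Big).\label{D1}
\end{gather}
By the Cauchy inequality,
$$\frac{2|a_{in}x_i|}{\sqrt{x_n}}\le\frac{2|x|}{\nu\sqrt{x_n}}\le
\frac{\nu}{8}\,\frac{|x|^2}{x_n^{3/2}}+\frac{8\sqrt{x_n}}{\nu^3}.$$
Moreover, $\omega(x_n^{1/4})\ge\sqrt{x_n}\ge x_n$ by (\ref{om}). So for $K\ge K_0(n,\nu)\ge1$ the term
containing $K$ absorbs the bounded terms, and the right-hand side of (\ref{D2}) is at least
$\nu\mu/(8x_n)$. In (\ref{D1}) we use $2|x|\le|x|^2/\sqrt{x_n}+\sqrt{x_n}\le\mu$. If
$K\psi'(2h)\le\frac12$, the result is
\begin{equation}\label{LW}
{\cal L}W\ge\frac{\nu\mu}{8x_n}-3\mu|\bb|-2|b_n|.
\end{equation}

Now we fix the constants. With $\delta$ from Lemma 2.3, put
$$\varkappa=\frac{\delta\nu}{192},\qquad K=\max\Big\{K_0,\frac{4\mathfrak B_2}{\varkappa}\Big\},$$
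and choose $h\le\frac1{128}$ so that $K\psi'(2h)\le\frac12$ and $\theta(\sqrt{2h}\,)\le\varkappa/52$.

Suppose that the maximum of $u-W$ over $\Pi$ is positive. It is then attained at a point $x^0\in G$.
Write $B=B^{x^0}$, $r=x^0_n/2$ and $\mu_0=\mu(x^0)$. In $B$ the ratios $x_n/x_n^0$ and $|x|/|x^0|$ lie
between $\frac12$ and $2$. Hence $B\subset\Pi$ and, by (\ref{om}), $\mu_0/8\le\mu\le8\mu_0$ in $B$. As
$x_n\le3r$ in $B$, inequality (\ref{LW}) gives
$${\cal L}(u-W)\le24\mu_0|\bb|+2|b_n|-\frac{\nu\mu_0}{192\,r}\qquad\mbox{in}\ \ B.$$
Since $\|\bb\|_{n,B}\le\varkappa/52\le\delta$, Lemma 2.3 applies to $u-W$ and yields
\begin{equation}\label{key}
24\,\|\bb\|_{n,B}+\frac2{\mu_0}\,\|b_n\|_{n,B}>\varkappa.
\end{equation}

If $\mu_0\ge1$, then $\|b_n\|_{n,B}/\mu_0\le\|\bb\|_{n,B}$. If $\mu_0<1$, then $|x^0|<(x^0_n)^{1/4}$, and
(\ref{Wh}) gives
$$\|b_n\|_{n,B}\le\mathfrak B_2\,\omega\big((x^0_n)^{1/4}\big)\le\mathfrak B_2\,\mu_0/K.$$
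In both cases the left-hand side of (\ref{key}) is at most
$26\,\theta(\sqrt{2h}\,)+2\mathfrak B_2/K\le\varkappa$. This is a contradiction.\hfill$\square$\medskip

We can now derive the elliptic theorem of \cite{N12}.\medskip

{\bf Theorem 2.5}. {\it Let the drift of ${\cal L}$ in ${\cal B}_{R,R}$ have the form
$\bb=\bb^{(1)}+\bb^{(2)}$, where $|\bb^{(1)}|\in L_n({\cal B}_{R,R})$ and
\begin{gather}
|\bb^{(2)}|\le\mathfrak B\,\frac{\omega(x_n/R)}{x_n},\label{b2}\\
\|b^{(1)}_n\|_{n,{\cal B}_{\rho,\rho}}\le\mathfrak B_1\,\omega(\rho/R)\qquad\mbox{for}\ \ \rho\le R.
\label{b1}
\end{gather}

{\bf 1}. If ${\cal L}u=f\le0$ in ${\cal B}_{R,R}$, $u|_{x_n=0}\le0$ and $u(0)=0$, then
$$\sup_{0<x_n<R/2}\frac{u(0,x_n)}{x_n}\le\frac{N^+}{R}\,\sup_{{\cal B}_{R/2,R/2}}u.$$
In particular, $(D_nu)_+(0)$ is finite whenever $D_nu(0)$ exists.\medskip

{\bf 2}. If ${\cal L}u=f\ge0$ and $u>0$ in ${\cal B}_{R,R}$, and $u(0)=0$, then
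$\inf\limits_{0<x_n<R/2}u(0,x_n)/x_n>0$. In particular, $D_nu(0)>0$ whenever it exists. For $f\equiv0$
we have
$$\inf_{0<x_n<R/2}\frac{u(0,x_n)}{x_n}\ge N^-\,\frac{u(0,R/2)}{R/2}.$$

The positive constants $N^\pm$ are determined by $n$, $\nu$, $\mathfrak B$, $\mathfrak B_1$, $\omega$ and
the modulus of continuity\footnote{In \cite{N12} this modulus is attributed to $|\bb|$, which need not
lie in $L_n$. If it does, its modulus serves equally well: we use $\mathfrak A$ only to bound
$\|\bb\|_n$ on small balls.}
$\mathfrak A(\sigma)=\sup_y\|\bb^{(1)}\|_{n,B_{\sigma R}(y)\cap{\cal B}_{R,R}}$.}\medskip

{\bf Proof}. After a dilation, $R=1$. Let $|x|\le\frac14$ and $r=x_n/2$. In $B^x$ we have
$|\bb^{(2)}|\le\mathfrak B\,\omega(r)/r$, so $\|\bb^{(2)}\|_{n,B^x}\le2\mathfrak B\,\omega(|x|)$. Since
$B^x\subset{\cal B}_{2|x|,2|x|}$, (\ref{b1}) and (\ref{om}) give
$\|b^{(1)}_n\|_{n,B^x}\le2\mathfrak B_1\omega(|x|)$. Thus (\ref{Wh}) holds with
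$\theta=\mathfrak A+2\mathfrak B\omega$ and $\mathfrak B_2=2(\mathfrak B+\mathfrak B_1)$.

Take $K$ and $h$ from Lemma 2.4. In $\Pi$ we have $0\le K\psi(x_n)\le x_n/2$, and therefore
\begin{equation}\label{bounds}
\begin{array}{ll}
W^+\ge|x|^2+\frac12x_n,\qquad&W^+(0,x_n)\le\frac32x_n;\\[4pt]
W^-\ge|x|^2-\frac32x_n,\qquad&W^-(0,x_n)\le-\frac12x_n.
\end{array}
\end{equation}
Note that every point of $\Pi\setminus G$ satisfies $x_n=0$, $x_n\ge h$ or $|x|^2\ge2h$.\medskip

{\bf 1}. Let $S=\sup_{{\cal B}_{1/2,1/2}}u$. Then $S\ge u(0)=0$, and we may assume $S>0$. The function
$\widetilde u=hu/(2S)$ satisfies $\widetilde u\le0\le W^+$ for $x_n=0$, and $\widetilde u\le h/2\le W^+$
on the rest of $\Pi\setminus G$. By Lemma 2.4, $\widetilde u\le W^+$ on $\Pi$. Hence
$$u(0,x_n)\le\frac3h\,Sx_n$$
for $x_n\le2h$. For $2h<x_n<\frac12$ this inequality is obvious.\medskip

{\bf 2}. Let $k>0$ be the minimum of $u$ over $E=\{|x'|\le\frac14,\ h\le x_n\le\frac12\}$, and put
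$\widetilde u=-3hu/k$. Then ${\cal L}\widetilde u\le0$. At points of $\Pi$ with $x_n\ge h$ we have
$\widetilde u\le-3h\le W^-$, and on the rest of $\Pi\setminus G$ we have $\widetilde u\le0\le W^-$. By
Lemma 2.4, $\widetilde u\le W^-$ on $\Pi$, so $u(0,x_n)\ge kx_n/(6h)$ for $x_n\le2h$. Together with the
definition of $k$, this gives
\begin{equation}\label{low}
u(0,x_n)\ge kx_n\qquad\mbox{for}\ \ 0<x_n<\tfrac12.
\end{equation}

Finally, let $f\equiv0$. For $x_n>h/2$ we have $|\bb^{(2)}|\le2\mathfrak B/h$. Hence Proposition 2.2
applies in all balls centered in $E$ of a fixed radius, determined by $h$, $\mathfrak B$ and
$\mathfrak A$. A chain of such balls gives $u(0,\frac12)\le Ck$ with $C$ depending only on the listed
quantities. Substituting this into (\ref{low}) completes the proof.\hfill$\square$\medskip

{\bf Remark 1}. Statement {\bf 1} and inequality (\ref{low}) were deduced from (\ref{Wh}) alone. They
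therefore remain valid, with constants depending also on $\theta_0$, if near the origin (\ref{b2}) is
relaxed to
$$|\bb^{(2)}|\le\frac{\theta_0(|x|/R)}{x_n},\qquad|b^{(2)}_n|\le\mathfrak B\,\frac{\omega(|x|/R)}{x_n},$$
where $\theta_0$ is any nondecreasing function with $\theta_0(0+)=0$. So the tangential part of
$\bb^{(2)}$ needs no Dini condition either.\medskip

{\bf Remark 2}. Lemma 2.4 also holds, with other $K$ and $h$, for ${\cal L}u=f$ with
$\|f_+\|_{n,B^x}\le\omega(|x|)$. Indeed, (\ref{key}) acquires the term $\|f_+\|_{n,B}/\mu_0$, which is at
most $\omega(\sqrt{2h}\,)$ if $\mu_0\ge1$ and at most $1/K$ if $\mu_0<1$. Consequently, if $R=1$ and
$\|f_+\|_{n,B^x}\le\mathfrak F\,\omega(|x|)$, statement {\bf 1} holds with $S+\mathfrak F$ in place of $S$.
This covers \cite[Remark 3]{N12}.\medskip

We turn to the relation with earlier work. The proof in \cite{N12} starts from Lieberman's maximum
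principle for composite coefficients \cite{Li00}. From this and the ink-spot lemma of \cite{LU85} it
obtains boundary growth lemmas. Two nested iterations follow. The inner one gives exponential decay
along a thin cylinder, and the outer one runs over cylinders whose ratio of height to width tends to
zero. This scheme refines those of Ladyzhenskaya and Ural'tseva \cite{LU88} and of Safonov \cite{S10}.
The latter paper already allows the tangential drift to be merely in $L_n$. Lemmas 2.3 and 2.4 replace
all of these steps.

The closest later paper known to us is that of Huang \cite{Hu}. It proves boundary differentiability
for elliptic equations with $|\bb|\in L_n$ and a Dini condition on $b_n$, so the term $\bb^{(2)}$ is absent
there. The proofs of the Hopf--Oleinik Lemma in \cite{LXZ}, \cite{T}, \cite{AT} are aimed at rough
boundaries. We know of no proof other than that of \cite{N12} that covers the drifts considered here.

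Each part of (\ref{W}) has a classical origin. A linear function corrected by a paraboloid is the
barrier of Hopf--Oleinik type. One-dimensional corrections built from ${\cal I}_\omega$ appear in
\cite{Li00} and \cite{N12}, and Dini barriers go back at least to \cite{Hi}. A concave power of the
distance to the boundary is the usual barrier for singular drifts, cf. \cite[Sec.~6.5]{GT}. What seems
to be new is the combination (\ref{W}), which is a strict enough barrier to be tested in the single ball
$B^{x^0}$.

\section{Parabolic case}

We fix $q,\ell<\infty$ with $\frac nq+\frac1\ell=1$. Solutions now satisfy
$\partial_tu,\,D(Du)\in\widehat L_{q,\ell,loc}$. For a cylinder $Q=Q_r(x^0;t^0)$ the role of
$\|g\|_{n,B}$ is played by
$$[g]_Q=r^{-1/\ell}\,\tn{g}_{q,\ell,Q}.$$
The quantity $[\bb]_Q$ is invariant under parabolic dilations of (\,{\bf NDP}), and
$[g]_Q\le2r\sup_Q|g|$.

The first quoted result is the Aleksandrov--Krylov estimate in mixed norms. It is proved in \cite{N87};
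an English text is \cite[Theorem 4.1 and Remark 4.2]{N15}, and the case $q=\ell$ is in \cite{Kr86}. We
state it after a dilation.\medskip

{\bf Proposition 3.1}. {\it Let $Q=Q_r(x^0;t^0)$, $[\bb]_Q\le1$ and $Q'=Q\cap\{t>t^0-\tau\}$, where
$0<\tau\le r^2$. If $v\le0$ on $\partial'Q'$, then
$$v\le N_2(n,\nu,\ell)\,r^{n/q}\,\tn{({\cal M}v)_+}_{q,\ell,Q'}\qquad\mbox{in}\ \ \overline{Q'}.$$
For $Q'=Q$ the right-hand side equals $N_2\,r\,[({\cal M}v)_+]_Q$.}\medskip

The second is Krylov's Harnack inequality for drifts that are small in the Morrey sense
\cite[Sec.~5]{Kr23}, see also \cite[Ch.~4]{Kr26}. In those texts time runs in the opposite direction,
and our drift is to be extended by zero outside $Q$.\medskip

{\bf Proposition 3.2}. {\it There are positive $\delta_1$ and $N_3$, depending on $n$, $\nu$ and $\ell$,
with the following property. Let $Q=Q_{2r}(x^0;t^0)$, and let
$\tn{\bb}_{q,\ell,Q\cap Q_\rho(z)}\le\delta_1\rho^{1/\ell}$ for all $z\in\mathbb R^{n+1}$ and $\rho\le2r$.
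If $u\ge0$ and ${\cal M}u=0$ in $Q$, then}
$$u(x^0;t^0-r^2)\le N_3\,u(x;t^0)\qquad\mbox{\it for}\ \ |x-x^0|\le r/2.$$

The two lemmas of Section 2 carry over as follows.\medskip

{\bf Lemma 3.3}. {\it There is $\delta=\delta(n,\nu,\ell)\in\,]0,1]$ with the following property. Let
$Q=Q_r(z^0)$ and $[\bb]_Q\le\delta$. Suppose that $v\le v(z^0)$ and ${\cal M}v\le g-m/r$ in $Q$, where
$m>0$ is a constant. Then $[g]_Q>\delta m$.}\medskip

{\bf Proof}. Take $c=\nu/(2n+1)$ and $\eta=1-(|x-x^0|^2+t^0-t)/r^2$. Then $\eta\le0$ on $\partial'Q$, and
${\cal M}\eta\le1/(cr^2)+2|\bb|/r$. Proposition 3.1, applied to $v-v(z^0)+cmr\eta$, gives
$cmr\le N_2r\,([g]_Q+2m\delta)$. So $\delta=\min\{1,c/(4N_2)\}$ will do.\hfill$\square$\medskip

For $z=(x;t)$ with $x_n>0$ and $t\le0$ put
$$\varrho=\varrho(z)=(|x|^2-t)^{1/2},\qquad Q^z=Q_{x_n/2}(z).$$
The barriers and the condition (\ref{Wh}) become
\begin{gather}
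W^\pm(z)=\pm x_n+\varrho^2\big(1+\sqrt{x_n}\,\big)-K\psi(x_n),\label{Wp}\\
[\bb]_{Q^z}\le\theta(\varrho),\qquad[b_n]_{Q^z}\le\mathfrak B_2\,\omega(\varrho)\qquad
\mbox{for}\ \ \varrho\le\tfrac14.\label{Whp}
\end{gather}

{\bf Lemma 3.4}. {\it Let (\ref{Whp}) hold. There are $K\ge1$ and $h\in\,]0,\frac1{128}]$, determined by
$n$, $\nu$, $\ell$, $\mathfrak B_2$, $\omega$ and $\theta$, such that $K\psi'(2h)\le\frac12$ and the
following is true. Let $W$ be either of the functions (\ref{Wp}), and let
$$\Pi=\overline{\cal Q}_{1/4,\,2h},\qquad G=\{z:\ t\le0,\ 0<x_n<h,\ \varrho^2<2h\}.$$
If ${\cal M}u\le0$ in ${\cal Q}_{1,1}$ and $u\le W$ on $\Pi\setminus G$, then $u\le W$ on $\Pi$.}\medskip

{\bf Proof}. Put $\mu=\varrho^2/\sqrt{x_n}+K\omega(x_n^{1/4})$. Formulas (\ref{D2}) and (\ref{D1}) hold
with $\varrho^2$ in place of $|x|^2$, and $|x|\le\varrho$. The only new term is
$\partial_tW=-(1+\sqrt{x_n}\,)\ge-2$, which is absorbed by increasing $K_0$. Hence ${\cal M}W$ satisfies
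(\ref{LW}). We define $\varkappa$, $K$ and $h$ as before, with $\delta$ from Lemma 3.3.

A positive maximum of $u-W$ over $\Pi$ would be attained at some $z^0\in G$. Write $Q=Q^{z^0}$,
$r=x_n^0/2$ and $\mu_0=\mu(z^0)$. In $Q$ we have
$$\tfrac14|x^0|^2-t^0\le\varrho^2\le\tfrac94|x^0|^2-t^0+r^2,$$
so both $\varrho/\varrho(z^0)$ and $x_n/x^0_n$ lie between $\frac12$ and $2$. Thus $Q\subset\Pi$ and
$\mu_0/8\le\mu\le8\mu_0$ in $Q$. Lemma 3.3 gives the analog of (\ref{key}):
$$24\,[\bb]_Q+\frac2{\mu_0}\,[b_n]_Q>\varkappa.$$
If $\mu_0\ge1$, then $[b_n]_Q/\mu_0\le[\bb]_Q$. If $\mu_0<1$, then $\varrho(z^0)<(x_n^0)^{1/4}$, and
$[b_n]_Q/\mu_0\le\mathfrak B_2/K$. So the left-hand side is at most
$26\,\theta(\sqrt{2h}\,)+2\mathfrak B_2/K\le\varkappa$, a contradiction.\hfill$\square$\medskip

{\bf Theorem 3.5}. {\it Let the drift of ${\cal M}$ in ${\cal Q}_{R,R}$ have the form
$\bb=\bb^{(1)}+\bb^{(2)}$, where $|\bb^{(1)}|\in\widehat L_{q,\ell}({\cal Q}_{R,R})$ and $\bb^{(2)}$
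satisfies (\ref{b2}). Assume that
\begin{equation}\label{Mor}
\mathfrak A_1(\rho)\equiv\sup_{Q_\rho(z)\subset{\cal Q}_{R,R}}[\bb^{(1)}]_{Q_\rho(z)}\to0
\qquad\mbox{as}\ \ \rho\to0,
\end{equation}
and that for every cylinder ${\cal Q}_{\rho,\rho}(y';t)\subset{\cal Q}_{R,R}$
\begin{equation}\label{b1p}
\rho^{-1/\ell}\,\tn{b^{(1)}_n}_{q,\ell,{\cal Q}_{\rho,\rho}(y';t)}\le\mathfrak B_1\,\omega(\rho/R).
\end{equation}

{\bf 1}. If ${\cal M}u=f\le0$ in ${\cal Q}_{R,R}$, $u|_{x_n=0}\le0$ and $u(0;0)=0$, then
$$\sup_{0<x_n<R/2}\frac{u(0,x_n;0)}{x_n}\le\frac{\widehat N^+}{R}\,\sup_{{\cal Q}_{R/2,R/2}}u.$$
In particular, $(D_nu)_+(0;0)$ is finite whenever $D_nu(0;0)$ exists.\medskip

{\bf 2}. If ${\cal M}u=f\ge0$ and $u>0$ in ${\cal Q}_{R,R}$, and $u(0;0)=0$, then
$\inf\limits_{0<x_n<R/2}u(0,x_n;0)/x_n>0$. In particular, $D_nu(0;0)>0$ whenever it exists. For
$f\equiv0$ we have
$$\inf_{0<x_n<R/2}\frac{u(0,x_n;0)}{x_n}\ge\widehat N^-\,\frac{u(0,R/2;-R^2/2)}{R/2}.$$

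The positive constants $\widehat N^\pm$ are determined by $n$, $\nu$, $\ell$, $\mathfrak B$,
$\mathfrak B_1$, $\omega$ and the function $\sigma\mapsto\mathfrak A_1(\sigma R)$.}\medskip

{\bf Proof}. Again we may take $R=1$. Let $\varrho(z)\le\frac14$ and $r=x_n/2$. Then
$[\bb^{(2)}]_{Q^z}\le2\mathfrak B\,\omega(r)$ and $[\bb^{(1)}]_{Q^z}\le\mathfrak A_1(r)$. Since
$Q^z\subset{\cal Q}_{4r,4r}(x';t)\subset{\cal Q}_{1,1}$, (\ref{b1p}) gives
$$[b_n^{(1)}]_{Q^z}\le4^{1/\ell}\,\mathfrak B_1\,\omega(2x_n)\le8\mathfrak B_1\,\omega(\varrho).$$
Thus (\ref{Whp}) holds with
$\theta(\sigma)=\sup_{\rho\le\sigma}\mathfrak A_1(\rho)+2\mathfrak B\omega(\sigma)$ and
$\mathfrak B_2=2\mathfrak B+8\mathfrak B_1$.

Take $K$ and $h$ from Lemma 3.4. The lower bounds in (\ref{bounds}) hold with $\varrho^2$ in place of
$|x|^2$, and the upper bounds hold at the points $(0,x_n;0)$. So Lemma 3.4 applies to $hu/(2S)$ and
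$W^+$, where $S=\sup_{{\cal Q}_{1/2,1/2}}u$, exactly as in Theorem 2.5. This proves statement {\bf 1} with
$\widehat N^+=3/h$. In case {\bf 2} put
$$k=\min_Eu,\qquad E=\{|x'|\le\tfrac14,\ h\le x_n\le\tfrac12,\ -\tfrac1{16}\le t\le0\}.$$
If $k>0$, Lemma 3.4 applies in the same way to $-3hu/k$ and $W^-$, and gives
\begin{equation}\label{lowp}
u(0,x_n;0)\ge kx_n\qquad\mbox{for}\ \ 0<x_n<\tfrac12.
\end{equation}
It remains to bound $k$ from below. This is an interior question, and we use that
\begin{equation}\label{int}
[\bb]_{Q_\rho(z)}\le\mathfrak A_1(\rho)+4\mathfrak B\rho/h\qquad
\mbox{if}\ \ Q_\rho(z)\subset{\cal Q}_{1,1}\cap\{x_n>h/2\}.
\end{equation}

To see that $k>0$, we need only consider points $(x^0;0)\in E$. By (\ref{int}) there is $r<h/2$ such
that $Q=Q_r(x^0;0)$ satisfies $[\bb]_Q\le\min\{1,1/(8N_2)\}$. Put $\tau=\nu r^2/(4n)$, let $k_0>0$ be the
minimum of $u(\cdot\,;-\tau)$ over $\overline{B_r(x^0)}$, and set
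$$w=k_0\Big(1-\frac{|x-x^0|^2}{r^2}-\frac{t+\tau}{2\tau}\Big).$$
Then ${\cal M}w\le2k_0|\bb|/r$, and $w\le u$ on the parabolic boundary of $Q\cap\{t>-\tau\}$. Proposition
3.1 for $w-u$ gives $u(x^0;0)\ge k_0/2-2N_2k_0[\bb]_Q>0$.

Finally, let $f\equiv0$ and $z\in E$. Divide the segment from $(0,\frac12;-\frac12)$ to $z$ into $J\ge10$
equal parts. Each part has a time increment $r^2\in[\frac7{16J},\frac1{2J}]$ and a space increment of
length at most $1/J\le r/2$. By (\ref{Mor}) and (\ref{int}) we can fix $J$, depending only on the listed
quantities, so that Proposition 3.2 applies to every part. Hence
$u(0,\frac12;-\frac12)\le N_3^J\,k$, and (\ref{lowp}) gives the last estimate.\hfill$\square$\medskip

{\bf Remark 3}. Statement {\bf 1} and inequality (\ref{lowp}) rest on (\ref{Whp}) alone. So Remarks 1 and
2 apply to them, with $\varrho$ in place of $|x|$ and $[\,\cdot\,]_{Q^z}$ in place of
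$\|\cdot\|_{n,B^x}$. This covers \cite[Remark 7]{N12}.\medskip

In \cite{N12} the parabolic case requires, besides the two iterations, a new maximum principle for
composite drifts in mixed norms and a parabolic boundary growth lemma (Lemmas 3.1 and 3.2 there). Here
neither is needed, since Proposition 3.1 is used only in cylinders where $\bb^{(2)}$ is bounded. The
interior Harnack inequality is invoked in \cite{N12} at the same final step as above, by analogy with
\cite{S10}; we have quoted it from the later paper \cite{Kr23}.

\end{document}
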